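\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{teor}{\indent Theorem}[section]
\newtheorem{lema}{\indent Lemma}[section]
\newtheorem{coro}{\indent Corollary}[section]
\newtheorem{defin}{\indent Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pf}{{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

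\title{CHARACTERS OF IRREDUCIBLE REPRESENTATIONS OF THE EXCEPTIONAL CHENG-KAC SUPERALGEBRA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the character and the rank of every irreducible conformal
$CK_6$-module of finite type, and all submodules of every finite Verma
module. As applications we find the weight multiplicities of all cuspidal
modules and the blocks of the category of modules of finite length.
\end{abstract}

\section{Introduction}

The superalgebra $CK_6$ of [CK2] is the exceptional member of the list [FK]
of simple Lie conformal superalgebras of finite type. Its irreducible
modules of finite type were classified by C. Mart\'{\i}nez and E. Zelmanov
[MZ] and, through a computation of singular vectors, by C. Boyallian, V. Kac
and J. Liberati [BKL] (see also [B1]). In [BKL] the reducible finite Verma
modules are arranged in complexes that fill three quadrants A, B, C.
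L. Bagnoli [B2] computed the homology in the quadrants A and C and left the
quadrant B open. One series of irreducible modules from that quadrant was
realized inside $E(5,10)$ in [CCK2]. Cuspidal modules were classified in
[MMZ].

\bigskip

The main theorem of [MZ] tells when an irreducible highest weight module has
finite rank. Here we find this rank, and the rank of each weight space, for
all modules in the classification (Theorem 3.1). We also find all submodules
of the finite Verma modules (Theorem 3.2). It follows that the complexes are
exact in the quadrant B. The proofs do not depend on the lists of [MZ] and
[BKL] or on [B2], and they recover these results. We then compute the weight
multiplicities of all cuspidal modules (Theorem 9.1). Finally, we determine
the blocks and show that each of them is wild (Theorem 10.1), so the
classification cannot be extended to indecomposable modules.

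\bigskip

We use the standard method of odd reflections, the duality theorem of [CCK1]
and Bott's theorem [Bo]. The complex of sheaves in Section 5 is modelled on
the correspondence of [BGG], its version for quadrics [Ka] and Tate
resolutions [EFS]. It is also close to the pure spinor construction [EHSW].
Our graded character formula has the shape of the Bernstein--Leites formula
[BL], which was obtained geometrically in [PS]. For the finite dimensional
subalgebra $\widehat{P(3)}$ the irreducible characters were found by
V. Serganova [S].

\section{Basic Definitions}

All spaces are complex, and we identify a module with its parity shift. Let
$C$ be a Lie conformal superalgebra (see [K]). Its algebra of coefficients is
spanned by the elements $x(n)$, $x\in C$, $n\in\Z$. Those with $n\ge0$ span
the annihilation algebra. By [CK1], a conformal $C$-module is a module $M$
over the annihilation algebra, together with an operator $\partial$, such
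that $[\partial,x(n)]=-nx(n-1)$ and $x(n)v=0$ for each $v \in M$ and large
$n$. One writes $x\circ_nv=x(n)v$.

\begin{defin}
The module $M$ is of finite type if it is finitely generated over
$\C[\partial]$. Its rank $\rk M$ is the dimension of
$\C(\partial)\otimes_{\C[\partial]}M$ over $\C(\partial)$.
\end{defin}

Torsion elements of $M$ are annihilated by $C$. Hence an irreducible module
of finite type with nonzero action is free over $\C[\partial]$.

\begin{defin}
For $u\in\C$ let $M^{(u)}$ be spanned by symbols $v(s)$, $v\in M$,
$s\in u+\Z$, which are linear in $v$ and satisfy
$(\partial v)(s)=-s\,v(s-1)$. The algebra of coefficients acts on it by
$$x(n)\,v(s)=\sum_{j\ge0}\binom nj\,(x\circ_jv)(n+s-j).$$
\end{defin}

If $M$ is free of rank $r$, then $M^{(u)}=(t^u\C[t^{-1},t])^r$ and the
coefficients act by matrix differential operators. The contragredient action
defines the conformal dual $M^*$, a free module of rank $r$. The residue gives
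a nondegenerate invariant pairing of $(M^*)^{(-u)}$ with $M^{(u)}$. The
functor $M\mapsto M^*$ is contravariant, and on the underlying
$\C[\partial]$-modules it is the usual duality up to the change
$\partial\mapsto-\partial$. See [CCK1].

\section{The Cheng-Kac Superalgebra}

We work with the matrix model of [MZ]. Let $R=\C[t^{-1},t]$ and
$d=-\frac{d}{dt}$. For a skew $4\times4$ matrix $\xi$ let $\xi^*$ be its
Hodge dual, so that $\xi\xi^*=\xi^*\xi=-\Pf(\xi)$. The algebra of
coefficients $L$ of $CK_6$ is generated by the matrices
$$\begin{pmatrix}gA&0\\0&-gA^T\end{pmatrix},\qquad
\begin{pmatrix}0&\xi\\ \xi^*d&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\ S&0\end{pmatrix},$$
where $g\in R$, $A\in sl_4$, $\xi^T=-\xi$, $S^T=S$. Taking $g\in\C[t]$ we get
the annihilation algebra $\g$, whose completion is $E(1,6)$.

The algebra $\g=\bigoplus_{j\ge-2}\g_j$ is graded, with $\g_{-2}=\C d$. The
space $\g_{-1}$ consists of the generators in the middle. The spaces $\g_0$
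and $\g_1$ consist of the matrices
$$\begin{pmatrix}A-\tr(A)\,td&0\\0&-A^T-\tr(A)(td-1)\end{pmatrix},\qquad
\begin{pmatrix}0&-(y-y^T)^*\,t\\ y-(y-y^T)\,td&0\end{pmatrix},$$
where $A$ and $y$ are arbitrary $4\times4$ matrices. We denote these elements
simply by $\xi\in\g_{-1}$, $A\in\g_0\simeq gl_4$ and $y\in\g_1$. Multiplying
matrices and using $\xi\eta+\eta^*\xi^*=\frac12\tr(\xi\eta)$ for skew
$\xi,\eta$, we find
\begin{equation}\label{br}
[\xi,\xi]=-2\Pf(\xi)\,d,\qquad [A,\xi]=A\xi+\xi A^T-\tr(A)\,\xi,\qquad
[y,\xi]=\xi y\in\g_0 .
\end{equation}

Let $\h\subset\g_0$ be the diagonal subalgebra, $e_1,\dots,e_4$ the standard
basis of $\h^*=\C^4$, and $\tau=(1,1,1,1)$. The degree of a weight is half
the sum of its coordinates. The element $d$ has weight $-\tau$, and
$\xi_{ij}=E_{ij}-E_{ji}\in\g_{-1}$ has weight $e_i+e_j-\tau$. The opposite
root space is spanned by the two matrix units $y_{ij},y_{ji}\in\g_1$, and
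\begin{equation}\label{odd}
[y_{ji},\xi_{ij}]=E_{ii},\qquad [y_{ij},\xi_{ij}]=-E_{jj}.
\end{equation}

Let $H=\h\cap sl_4$ and $w_i=e_i|_H$. The roots of $L$ with respect to $H$ are
$w_i-w_j$, $w_i+w_j$ ($i\ne j$) and $-2w_i$. We write $\lambda\in H^*$ as the
triple $(a,b,c)$ of its labels, that is, its values on $E_{11}-E_{22}$,
$E_{22}-E_{33}$, $E_{33}-E_{44}$. A weight of $H$ or $\h$ is dominant if its
labels lie in $\Z_{\ge0}$. Let $f^+$ and $f^-$ be generic real functionals
whose values on $w_1,\dots,w_4$ are close to $(5,2,-3,-4)$ and
$(4,3,-2,-5)$. The functional $f^+$ gives the triangular decomposition of
[MZ], where the indices $2$ and $3$ are interchanged.

The centralizer of $H$ in $L$ is $L_0=H\otimes R+Vir(R)$, where
$$Vir(g)={\rm diag}(dg,gd,gd,gd,gd,dg,dg,dg)$$
and $dg$, $gd$ are products of operators. Let $Irr(\lambda,\beta,\alpha)$ be
the irreducible conformal module whose $f^+$-highest $H$-weight space is
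$\C[\partial]v$, of weight $\lambda$, with the action
$$(h\otimes g)\,\bar k=\lambda(h)\,\overline{gk},\qquad
Vir(g)\,\bar k=\overline{-gk'+\beta g'k+\alpha gk}$$
on the coefficients $v(n)=\overline{t^n}$. Every irreducible module of finite
type with nonzero action has this form [MZ, Section 3]. Since $Vir(1)=d$ and
$Vir(t)=-E_{11}$, we have
\begin{equation}\label{beta}
dv=(\partial+\alpha)v,\qquad E_{11}v=-(\beta+1)v .
\end{equation}
So $\alpha$ only shifts $\partial$. Except in Section 10 we may therefore take
$\alpha=0$ and $\partial=d$.

Theorem 3.1 of [MZ] says that $Irr(\lambda,\beta,\alpha)$, $\lambda\ne0$, is
of finite type exactly when $\lambda=(a,b,c)$ is dominant and
\begin{equation}\label{fin}
a\ge2,\qquad\mbox{or}\qquad a=1,\ b=0,\ \beta=-1 .
\end{equation}
For a module of finite type put $\ch M=\sum_{\gamma\in H^*}\rk(M_\gamma)e^\gamma$.
Our question is:

\bigskip

{\it What is the character of $Irr(\lambda,\beta,\alpha)$ when \eqref{fin}
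holds?}

\bigskip

Let $\chi(a,b,c)$ be the character of the irreducible $sl_4$-module with
labels $a,b,c$. It is zero if one of the labels is $-1$. Put
$\Sigma=\chi(1,0,0)+\chi(0,0,1)$.

\begin{teor}
Let $\lambda=(a,b,c)$ be dominant and let \eqref{fin} hold. Then
$\ch Irr(\lambda,\beta,\alpha)=\Sigma\cdot X$, where

\smallskip
{\rm (A)} if $a=2$, $\beta=-1$, then
$$X=\chi(1,b,c)+\chi(0,b+1,c-1)+\chi(0,b,c+1);$$

{\rm (B)} if $b=0$, $\beta=-a$, then
$$X=\chi(a-1,0,c)+\chi(a-2,1,c-1)+\chi(a-2,0,c-1);$$

{\rm (C)} if $c=0$, $\beta=-a-b-1$, then
$$X=\chi(a-1,b,0)+\chi(a-3,b+1,0)+\chi(a-2,b,1);$$

{\rm (D)} in all other cases $X=\Sigma\cdot\chi(a-2,b,c)$.

\smallskip\noindent
In case {\rm (D)} the rank is $64$ times the degree of $\chi(a-2,b,c)$. In the
cases {\rm (A), (B), (C)} it is
\begin{equation}\label{rank}
\frac43\,(p-q)\Big(2pq(pq-2)-(p-q)^2+1\Big),
\end{equation}
where $(p,q)$ is $(-b-2,-b-c-3)$, $(a,-c-1)$, $(a+b+1,b+2)$ respectively.
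\end{teor}

For example, case (B) with $a=1$ gives the rank $8\binom{c+3}{3}$. For $c=0$
and $c=1$ these are the ranks $8$ and $32$ of the defining and the adjoint
modules.

\medskip

For a dominant $\mu\in\C^4$ let $F(\mu)$ be the irreducible $\g_0$-module of
highest weight $\mu$, with zero action of $\g_{>0}$. The finite Verma module
$$M(\mu)=U(\g)\otimes_{U(\g_{\ge0})}F(\mu)=U(\g_{<0})\otimes F(\mu)$$
is free over $\C[d]$. It has a unique maximal submodule, and we denote the
quotient by $I(\mu)$. The modules $I(\mu)$ are pairwise nonisomorphic and
exhaust the irreducible modules of finite type (see [CL] or [B2, Section 2]).
The module $I(0)=\C$ is the only one with zero action.

We shall use the main theorem of [CCK1]: the conformal dual of the module
induced from a finite dimensional $\g_0$-module $F$ is induced from $F^*$,
twisted by the supertrace of $\g_0$ on $\g_{<0}$. By \eqref{br} this
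supertrace is $2\tr$, so
\begin{equation}\label{dual}
M(\mu)^*\simeq M(\mu^\vee),\qquad
\mu^\vee=(2-\mu_4,\,2-\mu_3,\,2-\mu_2,\,2-\mu_1).
\end{equation}

Call a pair of integers $p>q$ {\it admissible} if $p,q\notin\{0,1\}$. Let
$\rho=(1,0,-1,-2)$, and define $\mu(p,q)$ by the condition that
$\mu(p,q)+\rho$ is the decreasing rearrangement of $(p,q,1,0)$. Explicitly,
$\mu(p,q)$ is
$$(0,0,p+1,q+2),\qquad (p-1,1,1,q+2),\qquad (p-1,q,2,2)$$
for $p<0$, for $p>0>q$ and for $q>0$ respectively. We call these weights
{\it degenerate}. They form the quadrants A, B, C of [BKL], where the labels
are written in the reverse order. We have $\mu(p,q)^\vee=\mu(1-q,1-p)$, and we
write $M(p,q)$, $I(p,q)$ for the corresponding modules. The {\it predecessor}
and the {\it successor} of $(p,q)$ are the admissible pairs $(p-k,q-k)$ and
$(p+k,q+k)$, each with the least possible $k\ge1$.

Let $\Ch$ denote the usual character with respect to $\h$, written in the
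variables $x_1,\dots,x_4$. Put $\Pi=\prod_{i<j}(1+x_i^{-1}x_j^{-1})$ and
$$J(g)=\frac{\sum_{\sigma\in S_4}\sgn(\sigma)\,\sigma(g)}
{\sum_{\sigma\in S_4}\sgn(\sigma)\,\sigma(x^\rho)},\qquad
\Phi(p,q)=\frac1{1-x^{-\tau}}\,
J\left(\frac{\Pi\; x_1^px_2^qx_3}{1+x_1^{-1}x_2^{-1}}\right).$$

\begin{teor}
{\rm (1)} If $\mu$ is not degenerate, then $M(\mu)$ is irreducible.

{\rm (2)} If $(p,q)$ is admissible and different from $(3,2)$, $(4,3)$, then
$M(p,q)$ has exactly one proper nonzero submodule. It is isomorphic to
$I(p',q')$, where $(p',q')$ is the predecessor of $(p,q)$.

{\rm (3)} The module $M(3,2)$ is irreducible. The module $M(4,3)$ is
uniserial, and its factors from the top are $I(4,3)$, $\C$, $I(3,2)$.

{\rm (4)} For admissible $(p,q)\ne(3,2)$ we have $\Ch I(p,q)=\Phi(p,q)$, while
$\Ch I(3,2)=\Phi(3,2)-1$.
\end{teor}

\begin{coro}
Fix $m\ge2$. Order the modules $M(p,q)$ with $p-q=m$ by increasing $p$, and
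choose any nonzero homomorphism from each of them to the next. The resulting
sequence is exact. In particular, the complexes of {\rm [BKL]} have no
homology in the quadrant {\rm B}.
\end{coro}

Indeed, such a homomorphism is not onto, because the two modules have
different irreducible quotients. By (2) its image and its kernel are the
unique proper nonzero submodules. In the quadrant B we have $p-q\ge3$.

\medskip

We start with two lemmas.

\begin{lema}
Let $\mu\ne0$ be dominant. In the $f^\pm$-highest $H$-weight space of
$I(\mu)$, the vectors of largest degree have the weight $\mu^\pm$ given by
$$\begin{array}{l|c|c}
 & \mu-\mu^+ & \mu-\mu^-\\ \hline
(\mu_1,\mu_2)\ne(0,0),\ (\mu_2,\mu_3)\ne(1,1) & (0,2,2,2)&(1,1,1,3)\\
\mu_2=\mu_3=1 & (0,2,2,2)&(0,1,1,2)\\
\mu_1=\mu_2=0>\mu_3 & (0,2,1,1)&(1,1,0,2)\\
\mu_1=\mu_2=\mu_3=0 & (0,1,1,0)&(0,0,0,0)
\end{array}$$
\end{lema}

\pf Let $f=f^\pm$. For $s>0$ put $\phi_s(\gamma)=f(\gamma|_H)+s\deg\gamma$.
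Let $T_s$ be the sum of those weight spaces of $I(\mu)$ for which
$\phi_s(\gamma-\mu)$ is maximal. Let $\g^s$ be the sum of $\h$ and the root
spaces on which $\phi_s$ vanishes. By the PBW theorem $T_s$ is an irreducible
$\g^s$-module. For large $s$ it is the line of weight $\mu$. For small $s$ it
is the space that we are looking for.

Suppose that $\g^s\cap\g_{<0}=0$. Then $\g^s$ is the sum of $\h$ and elements
of positive degree, so $T_s$ is a line. Hence $T_s$ can change only at the
positive values $s=f(w_i+w_j)$. In decreasing order they correspond to
$ij=12,13,14$ for $f^+$ and to $ij=12,13,23$ for $f^-$. Since $f$ is generic,
at such a value
$$\g^s=\h+\C\xi_{ij}+\C y_{ij}+\C y_{ji}.$$
Let $v$ span $T_{s'}$ for $s'$ slightly larger than $s$. It has the largest
degree in $T_s$, so $y_{ij}v=y_{ji}v=0$ and $T_s=\C v+\C\xi_{ij}v$. By
\eqref{odd} and irreducibility, $\xi_{ij}v=0$ if and only if
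$E_{ii}v=E_{jj}v=0$. Therefore, when we pass this value of $s$, the weight
stays the same if its $i$-th and $j$-th coordinates both vanish. Otherwise
$e_i+e_j-\tau$ is added to it. Three applications of this rule give the
table. \done

The weights of $I(\mu)$ are invariant under $S_4$. So $-(a,b,c)$ is an
$H$-weight of $I(\mu)$ whenever $(c,b,a)$ is.

\begin{lema}
Let $Z$ be a submodule of $M(\mu)$ and a homomorphic image of $M(\nu)$,
$\nu\ne0$. Suppose that some $\gamma\in H^*$ satisfies
$$\rk Z_\gamma=1,\qquad I(\nu)_\gamma\ne0,\qquad I(\mu^\vee)_{-\gamma}\ne0 .$$
Then $Z$ is irreducible.
\end{lema}

\pf Let $N$ be a nonzero submodule of $Z$. The restriction map
$M(\mu)^*\to N^*$ is nonzero. By \eqref{dual} its image maps onto
$I(\mu^\vee)$. Hence $(N^*)_{-\gamma}\ne0$, and so $\rk N_\gamma=1$. Thus
$(Z/N)_\gamma$ is a torsion module. If $N\ne Z$, then $Z/N$ maps onto
$I(\nu)$. This is impossible, since $I(\nu)_\gamma$ is nonzero and free.
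\done

\section{The case of a nondegenerate weight}

When $x_1x_2x_3x_4=1$, we have $\Sigma=\sum_i(x_i+x_i^{-1})$ and
$$\Sigma=x_1^{-1}\prod_{j=2}^4(1+x_1x_j)=x_1\prod_{j=2}^4(1+x_1^{-1}x_j^{-1}).$$
Hence $\Pi=\Sigma^2$. If $\mu$ has the labels $(a_0,b_0,c_0)$, this gives
\begin{equation}\label{verma}
\ch M(\mu)=\Sigma^2\,\chi(a_0,b_0,c_0).
\end{equation}
The unique $f^+$-highest weight of $\Sigma$ is $w_1=(1,0,0)$. So the weight
$\gamma=(a_0+2,b_0,c_0)$ has rank one in $M(\mu)$.

Suppose that $\mu$ is not degenerate. Then neither is $\mu^\vee$, and the
first row of Lemma 3.1 applies to both. It shows that $\gamma$ is a weight of
$I(\mu)$ and that $(c_0,b_0,a_0+2)$ is a weight of $I(\mu^\vee)$. Lemma 3.2
with $Z=M(\mu)$ now gives Theorem 3.2(1).

\section{Complexes on the Grassmannian}

Let $Y$ be the Grassmannian of planes in $V=\C^4$. Let $\cU$ and $\cQ$ be the
tautological subbundle and quotient bundle, and $\cL=\Lambda^2\cQ$. The image
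of a nonzero skew matrix $\xi$ with $\Pf(\xi)=0$ is a plane, which determines
$\xi$ up to a scalar. These matrices form a line subbundle of
$\g_{-1}\otimes\cO_Y$. By \eqref{br} it is $GL_4$-equivariantly isomorphic to
$\cL^{-1}$.

Fix $m\ge1$. In Sections 5--7 we always have $q=p-m$, and we often omit $q$
from the notation. For $p\in\Z$ put
$$\cE_p=S^{m-1}\cQ\otimes\cL^{q}\otimes(\Lambda^2\cU)^{2}.$$
This bundle corresponds to the weight $(p,q,1,0)-\rho$. By Bott's theorem it
is acyclic if $p$ is not admissible. If $p$ is admissible, its only cohomology
is $F(\mu(p,q))$, in the degree $i(p)$ equal to twice the number of negative
entries among $p,q$. In both cases its Euler characteristic is
$J(x_1^px_2^qx_3)$. For admissible $p$ put $j(p)=p+i(p)$.

The algebra $\g_0$ acts on local sections of $\cE_p$ by differentiating the
action of $GL_4$. Inducing on each open set, we get a sheaf of $\g$-modules
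$$\cM_p=U(\g)\otimes_{U(\g_{\ge0})}\cE_p=U(\g_{<0})\otimes\cE_p .$$
In each degree it is an equivariant vector bundle of finite rank. Induction
is exact, so it commutes with \v Cech cohomology. Thus $\cM_p$ is acyclic if
$p$ is not admissible, and otherwise its only cohomology is the $\g$-module
$H^{i(p)}(\cM_p)=M(p)$.

\begin{lema}
The inclusion $\cE_p=\cL^{-1}\otimes\cE_{p+1}\subset\g_{-1}\otimes\cE_{p+1}$
extends to a morphism $\cM_p\to\cM_{p+1}$ of sheaves of $\g$-modules. The
sequence $\cdots\to\cM_p\to\cM_{p+1}\to\cdots$ is exact.
\end{lema}

\pf The inclusion commutes with $\g_0$, and $\g_{\ge2}$ annihilates its image
for reasons of degree. We show that each $y\in\g_1$ annihilates it too.

Let $\eta_1,\dots,\eta_6$ be a basis of $\g_{-1}$. Let $\xi=\sum g_k\eta_k$ be
a nowhere vanishing local section of $\cL^{-1}$, and let $\sigma$ be a local
section of $\cE_{p+1}$. By \eqref{br},
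$$y\cdot\sum_k\eta_k\otimes g_k\sigma
=\sum_kg_k\,\big((\eta_ky)\cdot\sigma\big)
+\sum_k\big((\eta_ky)\cdot g_k\big)\,\sigma .$$
We evaluate this at a point $z\in Y$. Put $\xi_0=\xi(z)$ and $B=\xi_0y$. The
matrix $B$ maps $V$ into $\cU_z$. So it lies in the stabilizer of $z$, acts by
zero on $\cQ_z$ and acts by $\tr B$ on $\Lambda^2\cU_z$. Hence the first sum
equals $2\tr(B)\,\sigma(z)$.

For $A\in\g_0$ we have $A\cdot\xi=\theta(A)\xi$, where $\theta(A)$ is a
function depending linearly on $A$. Comparing coordinates, we get
$A\cdot g_k=\theta(A)g_k-[A,\xi]_k$. Therefore
$$\sum_k\big((\eta_ky)\cdot g_k\big)(z)
=\theta(B)(z)-\tr_{\g_{-1}}\big(\eta\mapsto[\eta y,\xi_0]\big).$$
Here $\theta(B)(z)=0$, because $B$ acts by zero on $\cL_z$. By \eqref{br},
$$[\eta y,\xi_0]=\eta\,(y\xi_0)+(y\xi_0)^T\eta-\tr(\eta y)\,\xi_0 .$$
The trace of this operator on skew matrices is $3\tr B-\tr B$. So the second
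sum equals $-2\tr(B)\,\sigma(z)$, and the morphism exists.

The morphism is $\cO_Y$-linear. On the fibre over $z$ it is the right
multiplication by $\xi_0$ in $U(\g_{<0})$. We have $\xi_0^2=0$, and by the PBW
theorem $U(\g_{<0})$ is a free right module over $\C+\C\xi_0$. So the sequence
is a complex of vector bundles which is exact on all fibres. Hence it is
exact. \done

Let $\cZ_p$ be the image of $\cM_p$ in $\cM_{p+1}$. We obtain exact sequences
of sheaves of $\g$-modules
\begin{equation}\label{ses}
0\to\cZ_{p-1}\to\cM_p\to\cZ_p\to0 .
\end{equation}
The sheaf $\cZ_p$ is coherent over $\cO_Y[d]$, so the modules $H^i(\cZ_p)$ are
of finite type. For admissible $p$ put $Z(p)=H^{i(p)}(\cZ_p)$.

\begin{lema}
If $H^i(\cZ_p)\ne0$, then there are admissible $p'\le p<p''$ such that
$j(p')=p+i$ and $j(p'')=p+i+1$.
\end{lema}

\pf If there is no such $p'$, then $H^{i+k}(\cM_{p-k})=0$ for all $k\ge0$. By
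\eqref{ses}, $H^i(\cZ_p)$ then embeds in $H^{i+k}(\cZ_{p-k})$, which is zero
for large $k$. If there is no such $p''$, then $H^{i-k}(\cM_{p+1+k})=0$ for
all $k\ge0$. In this case $H^i(\cZ_p)$ is a quotient of $H^{i-k}(\cZ_{p+k})$,
which is again zero for large $k$. \done

For $\ell\in\Z^4$ let $[\ell]$ be the restriction of $J(x^\ell)$ to
$x_1x_2x_3x_4=1$. It is alternating in the coordinates of $\ell$. For
decreasing $\ell$ it equals
$\chi(\ell_1-\ell_2-1,\ell_2-\ell_3-1,\ell_3-\ell_4-1)$. Put
\begin{equation}\label{X}
X(p,q)=[p+1,q,1,0]+[p,q+1,1,0]+[p,q,1,-1].
\end{equation}

\begin{lema}
We have
$$\sum_i(-1)^i\Ch H^i(\cZ_p)=\Phi(p,q),\qquad
\sum_i(-1)^i\ch H^i(\cZ_p)=\Sigma\cdot X(p,q).$$
\end{lema}

\pf In a given degree $\cM_{p-k}$ vanishes for large $k$. By \eqref{ses} the
first sum equals
$$\frac{\Pi}{1-x^{-\tau}}\sum_{k\ge0}(-1)^kJ(x_1^{p-k}x_2^{q-k}x_3)=\Phi(p,q).$$
To pass from $\Ch$ to $\ch$ we multiply by $1-x^{-\tau}$ and put $x^\tau=1$.
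Then $\Pi=\Sigma^2$ and
$$\Sigma=(1+x_1^{-1}x_2^{-1})(x_1+x_2+x_3^{-1}+x_4^{-1}).$$
So we get $\Sigma$ times a sum of four terms $[\ell]$. One of them is
$[p,q,0,0]=0$, and the others add up to $X(p,q)$. \done

Let $(p,q)\ne(-1,-2)$ be admissible, so that $\mu(p,q)\ne0$. Put
$\lambda^\pm(p,q)=\mu(p,q)^\pm|_H$. Lemma 3.1 gives
\begin{equation}\label{tab1}
\begin{array}{c|l|c|c}
\mbox{type}& & \lambda^+ & \lambda^-\\ \hline
{\rm A}& p\le-2 & (2,-p-2,m-1) & (0,-p-2,m+1)\\
{\rm A}_0& p=-1 & (1,0,m-2) & (0,0,m-1)\\
{\rm B}& p>0>q & (p,0,-q-1) & (p-1,0,-q)\\
{\rm C}& q\ge2 & (m+1,q-2,0) & (m-1,q-2,2)
\end{array}
\end{equation}
Rearranging the coordinates in \eqref{X}, we get
\begin{equation}\label{tab2}
\begin{array}{c|l}
\mbox{type}& X(p,q)\\ \hline
{\rm A}&\chi(1,-p-2,m-1)+\chi(0,-p-1,m-2)+\chi(0,-p-2,m)\\
{\rm A}_0&\chi(0,0,m-2)\\
{\rm B}&\chi(p-1,0,-q-1)+\chi(p-2,1,-q-2)+\chi(p-2,0,-q-2)\\
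{\rm C}&\chi(m,q-2,0)+\chi(m-2,q-1,0)+\chi(m-1,q-2,1)
\end{array}
\end{equation}

\begin{lema}
Let $(p,q)\ne(-1,-2)$ be admissible, with successor $(p',q')$. Let $Z$ be a
submodule of $M(p',q')$ and a homomorphic image of $M(p,q)$. If
$\ch Z=\Sigma\cdot X(p,q)$, then $Z\simeq I(p,q)$.
\end{lema}

\pf We apply Lemma 3.2 to $\gamma=\lambda^+(p,q)$, which is a weight of
$I(p,q)$. In each row of \eqref{tab2} the first summand has the highest weight
$\gamma-w_1$. The highest weights of the other summands are obtained from it
by replacing $w_1$ with another weight of $\Sigma$, so they are lower with
respect to $f^+$. Hence $\rk Z_\gamma=1$.

It remains to check that $\lambda^-(1-q',1-p')$ is $\gamma$ written in the
reverse order. This is read from \eqref{tab1}:
$$\begin{array}{l|c|c|c}
\mbox{type of }(p,q) & (p',q') & (1-q',1-p') & \lambda^-(1-q',1-p')\\ \hline
{\rm A} & (p+1,q+1) & (-q,-p) & (m-1,-p-2,2)\\
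{\rm A}_0,\ m=2 & (4,2) & (-1,-3) & (0,0,1)\\
{\rm A}_0,\ m\ge3 & (2,2-m) & (m-1,-1) & (m-2,0,1)\\
{\rm B},\ q\le-2 & (p+1,q+1) & (-q,-p) & (-q-1,0,p)\\
{\rm B},\ q=-1 & (p+3,2) & (-1,-p-2) & (0,0,p)\\
{\rm C} & (p+1,q+1) & (-q,-p) & (0,q-2,m+1)
\end{array}$$
\done

\section{The case $p-q\ge2$}

Let $m\ge2$. The admissible values are $p\le-1$, $2\le p\le m-1$ and
$p\ge m+2$. On these ranges $j(p)$ equals $p+4$, $p+2$ and $p$. So $j$ is an
increasing bijection from the set of admissible values onto $\Z$. By
Lemma 5.2, for any integer $r$ the sheaf $\cZ_r$ has cohomology only in the
degree $j(r')-r$, where $r'$ is the largest admissible value not exceeding
$r$.

Let $p$ be admissible, with predecessor $p'$. Since $j(p')=j(p)-1$, both
$\cZ_p$ and $\cZ_{p-1}$ have cohomology only in the degree $i(p)$. The sheaves
$\cM_r$ with $p'<r<p$ are acyclic, so the connecting homomorphisms identify
$H^{i(p)}(\cZ_{p-1})$ with $Z(p')$. Thus \eqref{ses} gives an exact sequence
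$$0\to Z(p')\to M(p)\to Z(p)\to0 .$$
The number $i(p)$ is even. By Lemma 5.3, $\Ch Z(p)=\Phi(p,q)$ and
$\ch Z(p)=\Sigma\cdot X(p,q)$. The module $Z(p)$ is a quotient of $M(p)$ and a
submodule of the next Verma module, so Lemma 5.4 gives $Z(p)\simeq I(p)$.

Hence $M(p)$ has length two. Since its maximal submodule is unique, $Z(p')$ is
its only proper nonzero submodule. This proves Theorem 3.2(2),(4) for
$m\ge2$.

\section{The case $p-q=1$}

Now the admissible values are $p\le-1$, with $j(p)=p+4$, and $p\ge3$, with
$j(p)=p$. By Lemma 5.2 the sheaf $\cZ_p$ has cohomology only in degree $4$ if
$p\le-2$, only in the degrees $3$, $4$ if $p=-1$, and only in degree $0$ if
$p\ge3$. Put
$$K=H^3(\cZ_{-1}),\qquad K'=H^4(\cZ_{-1}).$$
The sheaves $\cM_0$, $\cM_1$, $\cM_2$ are acyclic, so $K\simeq H^0(\cZ_2)$ and
$K'\simeq H^1(\cZ_2)$. From \eqref{ses} we get the exact sequences
\begin{gather*}
0\to Z(p-1)\to M(p,q)\to Z(p)\to0\qquad(p\le-2\mbox{ or }p\ge4),\\
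0\to K\to Z(-2)\to M(-1,-2)\to K'\to0,\\
0\to K\to M(3,2)\to Z(3)\to K'\to0 .
\end{gather*}

\begin{lema}
We have $K'=\C$ and $K=0$.
\end{lema}

\pf The bundle $\cE_{-1}$ is the canonical bundle of $Y$, and
$\mu(-1,-2)=0$. The map $H^4(\cE_{-2})\to\g_{-1}\otimes H^4(\cE_{-1})$ is
Serre dual to the isomorphism $\g_{-1}^*\to H^0(\cL)$. So the image of $Z(-2)$
in $M(-1,-2)=U(\g_{<0})$ is the augmentation ideal, and $K'=\C$.

By \eqref{X}, $X(-1,-2)=0$. Lemma 5.3 now gives $\rk K=\rk K'=0$. Since $K$
embeds in the free module $M(3,2)$, it is zero. \done

For $p\le-2$ and $p\ge4$, Lemmas 5.3 and 5.4 give $Z(p)\simeq I(p,q)$ and
$\Ch Z(p)=\Phi(p,q)$, as in Section 6. Also $I(-1,-2)=K'$ has the character
$\Phi(-1,-2)$. This proves assertion (2) of Theorem 3.2 for $m=1$, and
assertion (4) for $p\ne3$.

Next, we have $M(3,2)\subset Z(3)\subset M(4,3)$ and $Z(3)/M(3,2)=\C$. Hence
$$\Ch M(3,2)=\Phi(3,2)-1,\qquad \ch M(3,2)=\Sigma\cdot X(3,2).$$
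By Lemma 5.4 the module $M(3,2)$ is irreducible. The module $Z(3)$ is the
unique maximal submodule of $M(4,3)$. It is torsion free, so it does not
contain $\C$, and $M(3,2)$ is its only proper nonzero submodule. Thus $M(4,3)$
is uniserial. Theorem 3.2 is now established.

\section{Characters and ranks}

Let $\mu\ne0$ be dominant. By Lemma 3.1 and \eqref{beta},
$$I(\mu)\simeq Irr(\lambda,\beta,0),\qquad
\lambda=\mu^+|_H,\quad\beta=-1-\mu_1 .$$
The first two rows of that lemma give exactly the pairs with $a\ge2$ and
$(a,\beta)\ne(2,-1)$. The third row gives those with $a=2$, $\beta=-1$, and
the fourth those with $a=1$, $b=0$, $\beta=-1$. This recovers the criterion
\eqref{fin}.

By \eqref{tab1} the degenerate weights correspond to the following
parameters:
$$\begin{array}{c|l|c}
\mbox{type}& & (p,q)\\ \hline
{\rm A}& a=2,\ \beta=-1 & (-b-2,\,-b-c-3)\\
{\rm A}_0& a=1,\ b=0,\ \beta=-1 & (-1,\,-c-3)\\
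{\rm B}& a\ge2,\ b=0,\ \beta=-a & (a,\,-c-1)\\
{\rm C}& a\ge2,\ c=0,\ \beta=-a-b-1 & (a+b+1,\,b+2)
\end{array}$$
In Sections 6 and 7 we showed that $\ch I(p,q)=\Sigma\cdot X(p,q)$.
Substituting these pairs in \eqref{tab2}, we get the formulas (A), (B), (C)
of Theorem 3.1. The type ${\rm A}_0$ is the case $a=1$ of (B), since
$$X(-1,-c-3)=\chi(0,0,c)=X(1,-c-1).$$
All other parameters come from nondegenerate weights. For them (D) follows
from Theorem 3.2(1) and \eqref{verma}.

Finally, $\Sigma$ has degree $8$ and $[\ell]$ has degree
$\frac1{12}\prod_{i<j}(\ell_i-\ell_j)$. With $m=p-q$, formula \eqref{X} gives
the rank
$$\frac23\Big((m+1)p(p+1)q(q-1)+(m-1)p(p-1)q(q+1)+2m(p^2-1)(q^2-1)\Big).$$
The first two summands add up to $2m\,pq(pq-2)$. The third equals
$2m\big(pq(pq-2)-m^2+1\big)$. This gives \eqref{rank} and completes the proof
of Theorem 3.1.

\section{Cuspidal modules}

A simple $\Z$-graded $L$-module with finite dimensional components is
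{\it cuspidal} if its grading is unbounded in both directions. Theorems B, C
and D of [MMZ] say, in our notation, that these are exactly the irreducible
highest weight $L$-modules whose highest component is that of $M^{(u)}$, where
$u\in\C$ and $M=Irr(\lambda,\beta,0)$ satisfies \eqref{fin}. Denote this
module by $Irr^{(u)}(\lambda,\beta)$.

All roots of $L$ with respect to $\h$ lie in the lattice
$$\Gamma=\{\gamma\in\Z^4\mid \gamma_1+\gamma_2+\gamma_3+\gamma_4\mbox{ is even}\}.$$
Let $M=I(\mu)$. If $v\in M$ has weight $\gamma$, then $v(s)$ has weight
$\gamma+(s+1)\tau$. So each weight in $\mu+u\tau+\Gamma$ has multiplicity
$\rk M_{\gamma}$ in $M^{(u)}$, where $\gamma$ is its restriction to $H$. These
ranks are given by Theorem 3.1.

\begin{teor}
Let $M=Irr(\lambda,\beta,0)$ be of finite type, $\lambda\ne0$. Then
$Irr^{(u)}(\lambda,\beta)\simeq M^{(u)}$, unless $\lambda=(2,0,0)$,
$\beta\in\{-1,-3\}$ and $u\in\Z$. In these cases
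$Irr^{(u)}(\lambda,\beta)$ is the quotient of $M^{(u)}$ by a one-dimensional
trivial submodule.
\end{teor}

\pf For any conformal module $P$ and any submodule $N$ of $P^{(u)}$, the set
$$\{v\in P\mid v(s)\in N\mbox{ for all }s\}$$
is a conformal submodule of $P$. This follows from the identity
$$(x\circ_nv)(s)=\sum_i(-1)^i\binom ni\,x(n-i)\,v(s+i).$$
Hence $M^{(u)}$ is generated by its $\lambda$-component. This component is
irreducible over $L_0$, since $\lambda\ne0$. So a submodule $N$ of $M^{(u)}$
is proper if and only if $N_\lambda=0$.

The last condition means that $N^\perp\subset(M^*)^{(-u)}$ contains the whole
$(-\lambda)$-component. Equivalently, $N^\perp$ contains the image of
$(M')^{(-u)}$, where $M'$ is the submodule of $M^*$ generated by
$(M^*)_{-\lambda}$. Therefore the largest proper submodule of $M^{(u)}$ is
dual to $(M^*/M')^{(-u)}$.

If $M=I(\mu)$ with nondegenerate $\mu$, then $M^*\simeq M(\mu^\vee)$ is
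irreducible. Let $M=I(p,q)$ with $(p,q)\ne(3,2)$. By \eqref{dual}, $M^*$ is a
proper nonzero submodule of $M(1-q,1-p)$, and the quotient is torsion free.
By Theorem 3.2, $M^*$ is irreducible unless $(p,q)=(-2,-3)$. In that case
$M^*$ is the maximal submodule of $M(4,3)$, and $M^*/M'=\C$. For
$(p,q)=(3,2)$ we have $M^*=M(-1,-2)$, and again $M^*/M'=\C$.

The two exceptional pairs correspond to $\lambda=(2,0,0)$ and $\beta=-1,-3$.
The space $\C^{(-u)}$ is one-dimensional if $u\in\Z$, and zero otherwise.
\done

\section{Blocks}

It is natural to ask whether the classification extends to all indecomposable
modules of finite type. We show that this problem is wild in every block. Let
$\cal C$ be the category of conformal $CK_6$-modules of finite type and finite
length. Its irreducible objects are the modules $I(\mu)_\alpha$, that is,
$I(\mu)$ with $\partial=d-\alpha$.

\begin{teor}
The modules $I(\mu)_\alpha$ and $I(\nu)_{\alpha'}$ lie in the same block of
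$\cal C$ if and only if $\alpha=\alpha'$ and $\mu-\nu\in\Gamma$. Each block
contains a full subcategory equivalent to the category of finite dimensional
representations of the quiver with five arrows from five distinct vertices
into a sixth. In particular, each block is wild.
\end{teor}

\pf The operator $d-\partial$ is central, and the roots lie in $\Gamma$. So
every object decomposes according to the generalized eigenvalues of
$d-\partial$ and the cosets of its generalized weights modulo $\Gamma$. This
proves the necessity. Now fix $\alpha$. The modules $M(\mu)$ are
indecomposable, and they lie in $\cal C$ by Theorem 3.2.

As a $\g_0$-module, $\g_1^*\simeq\g_{-1}\oplus D$, where
$D=S^2V\otimes\det^{-1}$. Suppose that $F(\nu)$ occurs in $D\otimes F(\mu)$. A
$\g_0$-homomorphism $\psi:\g_1\otimes F(\nu)\to F(\mu)$ makes
$F(\nu)\oplus F(\mu)$ a $\g_{\ge0}$-module. Induction gives an extension
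$$0\to M(\mu)\to E\to M(\nu)\to0 .$$
It splits only if $\psi(y\otimes v)=y\,\kappa(v)$ for some
$\g_0$-homomorphism $\kappa:F(\nu)\to\g_{-1}\otimes F(\mu)$. By our
assumption, the space of maps $\psi$ has larger dimension than the space of
maps $\kappa$. So some extension does not split, and $I(\mu)$, $I(\nu)$ lie in
one block.

By the Pieri rule this applies to $\nu=\mu+2e_i-\tau$ whenever $\nu$ is
dominant. If all labels of $\mu$ are at least $2$, it applies to all ten
weights $\nu=\mu+e_i+e_j-\tau$. The ten vectors $e_i+e_j-\tau$ generate
$\Gamma$. Put
$$\omega=3(2e_1-\tau)+2(2e_2-\tau)+(2e_3-\tau).$$
Its labels are $(2,2,2)$. Adding its summands in the order written, we link
any dominant $\mu$ to $\mu+\omega$, and hence to $\mu+n\omega$ for all
$n\ge0$. If $\mu-\nu\in\Gamma$, join $\mu$ to $\nu$ by steps
$\pm(e_i+e_j-\tau)$ and translate this path by $n\omega$. For large $n$ all
its steps are links. This proves the sufficiency.

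In a given block choose $\mu$ with all labels at least $4$, and five distinct
weights $\nu_1,\dots,\nu_5$ of the form $\mu+e_i+e_j-\tau$. These six weights
have no zero labels, so their Verma modules are irreducible and pairwise
nonisomorphic. Choose nonzero classes
$\epsilon_k\in{\rm Ext}^1(M(\nu_k),M(\mu))$. To linear maps
$\pi_k:U_k\to U_0$ assign the extension of $\bigoplus_kM(\nu_k)\otimes U_k$ by
$M(\mu)\otimes U_0$ with the class $\sum_k\epsilon_k\otimes\pi_k$. By Schur's
lemma, a homomorphism between two such extensions is determined by linear maps
$U_k\to U_k'$, $0\le k\le5$. Since $\epsilon_k\ne0$, a collection of linear
maps arises in this way exactly when it commutes with the maps $\pi_k$. So we
obtain a fully faithful functor from the representations of the quiver, which
is wild. \done

We have not computed all the groups ${\rm Ext}^1$ between irreducible modules,
nor the characters of those modules $Irr(\lambda,\beta,\alpha)$ that are not
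of finite type.

\vskip 1cm

\centerline{\Large \bf References}

\vskip 0.5cm

[B1] L. Bagnoli, An upper bound on the degree of singular vectors for
$E(1,6)$, arXiv:2106.01990.

\medskip

[B2] L. Bagnoli, Homology of the complexes of finite Verma modules over
$CK_6$, {\em J. Algebra} {\bf 641} (2024); arXiv:2212.06698.

\medskip

[BGG] I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, Algebraic bundles over
$\mathbb{P}^n$ and problems of linear algebra, {\em Funct. Anal. Appl.}
{\bf 12}, 212--214, (1978).

\medskip

[BL] I. N. Bernstein and D. A. Leites, A formula for the characters of the
irreducible finite-dimensional representations of Lie superalgebras of series
$gl$ and $sl$, {\em C. R. Acad. Bulgare Sci.} {\bf 33}, 1049--1051, (1980).

\medskip

[Bo] R. Bott, Homogeneous vector bundles, {\em Ann. of Math.} {\bf 66},
203--248, (1957).

\medskip

[BKL] C. Boyallian, V. G. Kac and J. I. Liberati, Classification of finite
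irreducible modules over the Lie conformal superalgebra $CK_6$, {\em Comm.
Math. Phys.} {\bf 317}, 503--546, (2013).

\medskip

[CCK1] N. Cantarini, F. Caselli and V. G. Kac, Lie conformal superalgebras and
duality of modules over linearly compact Lie superalgebras, {\em Adv. Math.}
{\bf 378}, 107523, (2021).

\medskip

[CCK2] N. Cantarini, F. Caselli and V. G. Kac, Embeddings of $E(1,6)$ in
$E(5,10)$ and $E(4,4)$, arXiv:2411.16225.

\medskip

[CK1] S.-J. Cheng and V. G. Kac, Conformal modules, {\em Asian J. Math.}
{\bf 1}, 181--193, (1997). Erratum: {\bf 2}, 153--156, (1998).

\medskip

[CK2] S.-J. Cheng and V. G. Kac, A new $N=6$ superconformal algebra,
{\em Comm. Math. Phys.} {\bf 186}, 219--231, (1997).

\medskip

[CL] S.-J. Cheng and N. Lam, Finite conformal modules over the $N=2,3,4$
superconformal algebras, {\em J. Math. Phys.} {\bf 42}, 906--933, (2001).

\medskip

[EHSW] R. Eager, F. Hahner, I. Saberi and B. R. Williams, Perspectives on the
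pure spinor superfield formalism, arXiv:2111.01162.

\medskip

[EFS] D. Eisenbud, G. Fl{\o}ystad and F.-O. Schreyer, Sheaf cohomology and
free resolutions over exterior algebras, {\em Trans. Amer. Math. Soc.}
{\bf 355}, 4397--4426, (2003).

\medskip

[FK] D. Fattori and V. G. Kac, Classification of finite simple Lie conformal
superalgebras, {\em J. Algebra} {\bf 258}, 23--59, (2002).

\medskip

[K] V. G. Kac, Vertex algebras for beginners, second edition, University
Lecture Series 10, American Mathematical Society, 1998.

\medskip

[Ka] M. M. Kapranov, On the derived categories of coherent sheaves on some
homogeneous spaces, {\em Invent. Math.} {\bf 92}, 479--508, (1988).

\medskip

[MMZ] C. Mart\'{\i}nez, O. Mathieu and E. Zelmanov, Cuspidal modules over
superconformal algebras of rank $\ge1$, arXiv:2505.20974.

\medskip

[MZ] C. Mart\'{\i}nez and E. Zelmanov, Irreducible representations of the
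exceptional Cheng-Kac superalgebra, arXiv:1204.0713.

\medskip

[PS] I. Penkov and V. Serganova, Cohomology of $G/P$ for classical complex Lie
supergroups $G$ and characters of some atypical $G$-modules, {\em Ann. Inst.
Fourier} {\bf 39}, 845--873, (1989).

\medskip

[S] V. Serganova, Representations of a central extension of the simple Lie
superalgebra $\mathfrak p(3)$, {\em S\~ao Paulo J. Math. Sci.} {\bf 12},
359--376, (2018).

\end{document}
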